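\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}_\varrho}
\newcommand{\Vloc}{V_{\mathrm{loc}}}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\dist}{dist}

\title{Sharp and generic uniqueness of strong-KPP steady states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider strong-KPP steady states in general domains with Dirichlet or Robin conditions. We find an integral condition on the reaction and the dimension that is necessary for uniqueness in all domains, and sufficient under a mild hypothesis that cannot be dropped. The same condition decides, with no further hypothesis, whether critical domains can carry steady states. We also prove that for every reaction and domain, in every dimension, uniqueness holds for all but countably many growth rates. When the integral condition fails, any countable set of rates in a compact interval can be prescribed as exceptional.
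\end{abstract}

\maketitle

\section{Overview and main results}

This paper concerns the positive bounded solutions of
\begin{equation}\label{eq:main}
\begin{cases}
-\Delta u=f(u)&\text{in }\Omega,\\
\cN u:=\varrho\,\partial_\nu u+(1-\varrho)u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^d$ is a possibly unbounded domain and $f$ is a strong-KPP reaction. The parameter $\varrho\in[0,1)$ is fixed, so the boundary condition is of Dirichlet or Robin type.

\subsection*{Motivation}
Berestycki and Graham \cite{BG} proved that \eqref{eq:main} has at most one positive bounded solution on a uniformly smooth domain, provided $f'(0)$ lies outside the closure of the \emph{principal limit spectrum}. This is the set of principal eigenvalues of the connected limits of translates of $\Omega$. They made two conjectures:
\begin{itemize}
\item[(U)] uniqueness holds in every domain, with no spectral hypothesis;
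\item[(N)] there is no positive bounded solution if the principal eigenvalue of $\Omega$ equals $f'(0)$.
\end{itemize}
Rossi and Tough \cite{RT} recently discovered that the answer depends on the dimension. For instance, when $f(s)=s-s^2$, (U) is true for $d\le6$ and false for $d\ge7$.

This raises two questions. For exactly which reactions and dimensions do the conjectures hold? And where (U) is false, how often can uniqueness fail? The spectral hypothesis gives little control over the second question, since the limit spectrum may contain an interval.

\subsection*{Setup}
A reaction $f\colon[0,\infty)\to\R$ is \emph{strong-KPP} if it is locally $\mathcal C^{1,\gamma}$ for some $\gamma>0$, $f(0)=f(1)=0$, $f<0$ on $(1,\infty)$, and $f(s)/s$ is strictly decreasing on $(0,1]$. We write
\[
g(s):=\frac{f(s)}s,\qquad g(0):=f'(0)>0,\qquad G(s):=g(0)-g(s).
\]
Thus $G$ is continuous and strictly increasing on $[0,1]$. It measures the nonlinear absorption. We sometimes assume
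\begin{equation}\label{eq:R}\tag{R}
\limsup_{s\searrow0}\frac{G(s/\kappa)}{G(s)}<1\quad\text{for every }\kappa>1.
\end{equation}
This excludes long plateaus of $G$ near $0$. It holds if $G$ is regularly varying with positive index, or if $G(s)/s^\delta$ is nondecreasing near $0$ for some $\delta>0$. For a nondecreasing function $k\colon(0,1]\to(0,\infty)$ and a real number $D\ge2$, define
\begin{equation}\label{eq:I}
I_D(k):=\int_0^1 k(s)^{\frac{D-2}{2D-2}}\;s^{-\frac{D+1}{D-1}}\,ds .
\end{equation}
This integral is infinite if $D=2$ or if $k$ is constant.

A nonempty connected open set $\Omega$ is \emph{admissible} if $\varrho=0$, or if $\varrho>0$ and $\partial\Omega$ is locally Lipschitz. So Dirichlet domains need no regularity. Let $V$ be the space of bounded functions with bounded support in $H^1_0(\Omega)$ if $\varrho=0$, and in $H^1(\Omega)$ if $\varrho>0$. Let $\Vloc$ consist of the bounded functions $w$ such that $\chi w\in V$ for all compactly supported Lipschitz $\chi\colon\R^d\to\R$. Set
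\[
\cE(u,\phi):=\int_\Omega\nabla u\cdot\nabla\phi+\beta\int_{\partial\Omega}u\phi,\qquad
\lambda(\Omega):=\inf_{\phi\in V\setminus\{0\}}\frac{\cE(\phi,\phi)}{\int_\Omega\phi^2},
\]
where $\beta=(1-\varrho)/\varrho$ and the boundary term is omitted if $\varrho=0$. A \emph{bounded solution} of \eqref{eq:main} is a function $u\in\Vloc\cap\mathcal C^2(\Omega)$ with $\cE(u,\phi)=\int_\Omega f(u)\phi$ for all $\phi\in V$.

On the uniformly $\mathcal C^{2,\gamma}$ domains of \cite{BG}, which we call \emph{uniformly smooth}, these are the classical bounded solutions and $\lambda$ is the generalized principal eigenvalue used there. When $\varrho=0$ and $\Omega$ is arbitrary, our definition covers every positive bounded classical solution that vanishes continuously on $\partial\Omega$, as one sees by testing with $\chi^2(u-\varepsilon)_+$.

\subsection*{Results}
Our first theorem locates the threshold for both conjectures.

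\begin{theorem}\label{thm:criterion}
Let $d\ge2$ and let $f$ be strong-KPP.
\begin{enumerate}
\item[(i)] Suppose $I_d(G)=\infty$. Then \eqref{eq:main} has no positive bounded solution on any admissible domain with $\lambda(\Omega)\ge f'(0)$. If also $d=2$ or $f$ satisfies \eqref{eq:R}, then \eqref{eq:main} has at most one positive bounded solution on every admissible domain.
\item[(ii)] Suppose $I_d(G)<\infty$. Then there is a uniformly smooth domain with $\lambda(\Omega)=f'(0)$ on which \eqref{eq:main} has a continuum of positive bounded solutions.
\end{enumerate}
\end{theorem}

Hence (N) holds if and only if $I_d(G)=\infty$, and under \eqref{eq:R} the same is true of (U). For example, let $d\ge3$ and $G(s)\sim cs^p|\log s|^{-\alpha}$ as $s\to0$, with $c,p>0$. Then the conjectures hold precisely when
\[
p<\frac4{d-2},\qquad\text{or}\qquad p=\frac4{d-2}\ \text{ and }\ \alpha\le\frac{2(d-1)}{d-2}.
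\]
In dimension $6$ with $p=1$, the borderline is $\alpha=5/2$.

One might hope to remove \eqref{eq:R} from Theorem~\ref{thm:criterion}. This is impossible, and so the two conjectures are not equivalent.

\begin{proposition}\label{prop:irregular}
For each $d\ge3$, there is a strong-KPP reaction with $I_d(G)=\infty$ for which \eqref{eq:main} has a continuum of positive bounded solutions on some uniformly smooth domain.
\end{proposition}

Theorem~\ref{thm:general} below gives a sufficient condition for (U) that does not involve \eqref{eq:R}. We do not know a necessary and sufficient condition for (U) among reactions that violate \eqref{eq:R}.

We turn to the second question. Let $\Exc(\Omega)$ be the set of $\mu>0$ such that \eqref{eq:main} with reaction $\mu f$ has more than one positive bounded solution.

\begin{theorem}\label{thm:generic}
Let $d\ge1$, let $f$ be strong-KPP, and let $\Omega$ be admissible. If $0<\mu'<\mu$ and $v,u$ are positive bounded solutions for the reactions $\mu'f,\mu f$ respectively, then $v\le u$. The set $\Exc(\Omega)$ is at most countable.
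\end{theorem}

In particular, under Dirichlet conditions, uniqueness holds on all but countably many dilates of any domain. On compact ranges of $\mu$, countability is the only constraint.

\begin{theorem}\label{thm:prescribed}
Suppose $f$ is strong-KPP and $I_d(G)<\infty$. Let $0<\mu_-\le\mu_+<\infty$ and let $E\subset[\mu_-,\mu_+]$ be finite or countable. Then there is a uniformly smooth domain $\Omega$ with
\[
\Exc(\Omega)\cap(0,\mu_+]=E.
\]
\end{theorem}

So for the logistic reaction in $\R^7$, there is a single domain on which uniqueness fails for every rational $\mu\in[1,2]$ and holds for every irrational one.

\subsection*{Related works}
\subsubsection*{Bounded domains and spectral conditions}
Uniqueness on smooth bounded domains goes back to Rabinowitz \cite{Rab}; see also Brezis and Oswald \cite{BO}. Rough bounded domains are treated in \cite{BG2,MT,RT}. Spectral conditions at infinity were used by Berestycki, Hamel, and Rossi \cite{BHR} for inhomogeneous equations, and then in \cite{BG}. Under Neumann conditions, which we omit, uniqueness always holds on uniformly smooth domains \cite{Rossi,BG}.

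\subsubsection*{Dimension thresholds}
The closest work is that of Rossi and Tough \cite{RT}, who allow rough domains and variable coefficients. For $d\le2+4/p$, they prove (N) if $G(s)\ge cs^p$, and (U) if $g(s_1)-g(s_2)\ge c(s_2-s_1)^p$ for $s_1<s_2$. The latter condition forces $p\ge1$. They note that $d$ may be replaced by a volume growth exponent. Building on Nordmann \cite{Nord}, they also treat all strong-KPP reactions on smooth planar domains. For $d>2+4/p$, they give counterexamples for $\Delta u+c(x)u=u^{1+p}$ with a Hardy-type potential $c$. For \eqref{eq:main} itself, they use a random construction to obtain a locally analytic counterexample for $f(s)=s-s^2$ and $d\ge7$.

Theorem~\ref{thm:general} contains their two power-type theorems in the homogeneous case. It also reaches logarithmic corrections and $p<1$: for $f(s)=s-s^{3/2}$, it extends uniqueness from $d\le6$ to the optimal range $d\le10$. Theorem~\ref{thm:criterion}(ii) applies to every reaction beyond the threshold, including reactions in dimensions $3$ to $6$, and its domains belong to the class in which the conjectures were posed. To our knowledge, Theorems~\ref{thm:generic} and~\ref{thm:prescribed} have no earlier counterpart.

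\subsubsection*{Methods}
We compare solutions through Picone's identity, as in \cite{BO}, localized by cutoffs as in \cite{BCN}. Rossi and Tough likewise derive uniqueness from the stability of positive solutions. Our Liouville lemma starts from Muckenhoupt's necessary condition for a weighted Hardy inequality \cite{Muck}. The use of holes to imitate a potential is classical \cite{CM}. Here we avoid homogenization, and choose the holes by a fixed-point argument in which their radii respond to the solution. We use Harnack's inequality, Schauder estimates \cite{GT}, and monotone iteration without further comment.

\subsection*{Organization}
Section~\ref{sec:energy} contains the Liouville lemma, from which we deduce Theorems~\ref{thm:criterion}(i) and~\ref{thm:generic} in Section~\ref{sec:unique}. In Section~\ref{sec:perforated}, we build domains whose solutions have a prescribed size. We apply this in Section~\ref{sec:nonunique} to Theorems~\ref{thm:criterion}(ii) and~\ref{thm:prescribed}, and in Section~\ref{sec:irregular} to Proposition~\ref{prop:irregular}.

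\section{Energy inequalities}\label{sec:energy}

From now on, $\Omega$ is admissible, unlabeled integrals are over $\Omega$, and $\chi$ denotes a compactly supported Lipschitz function on $\R^d$. For $w\in\Vloc$, the product rule gives
\begin{equation}\label{eq:cutoff}
\cE(\chi w,\chi w)=\cE(w,\chi^2w)+\int w^2|\nabla\chi|^2 .
\end{equation}
We also recall Picone's inequality.

\begin{lemma}\label{lem:picone}
Let $q$ be bounded, and let $h\in\Vloc\cap\mathcal C^1(\Omega)$ be positive with $\cE(h,\phi)=\int qh\phi$ for all $\phi\in V$. Then
\[
\cE(\phi,\phi)-\int q\phi^2\ge\int h^2\,|\nabla(\phi/h)|^2\quad\text{for all }\phi\in V.
\]
\end{lemma}

\begin{proof}
Put $h_\delta:=h+\delta$ for $\delta>0$ and test with $\phi^2/h_\delta\in V$. We have
\[
\nabla h\cdot\nabla(\phi^2/h_\delta)=|\nabla\phi|^2-h_\delta^2|\nabla(\phi/h_\delta)|^2
\]
in $\Omega$, and $h\phi^2/h_\delta\le\phi^2$ on $\partial\Omega$. Let $\delta\to0$ and use Fatou's lemma.
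\end{proof}

The next result is the source of the integral \eqref{eq:I}. It involves no equation and no regularity.

\begin{lemma}\label{lem:liouville}
Let $D\ge2$ and suppose $|\Omega\cap B_r|\le C_0r^D$ for $r\ge1$. Let $k\colon(0,1]\to(0,\infty)$ be nondecreasing with $I_D(k)=\infty$. If $w\colon\Omega\to[0,1]$ is measurable and
\begin{equation}\label{eq:caccioppoli}
\int\chi^2w^2k(w)\le\int w^2|\nabla\chi|^2\quad\text{for all }\chi,
\end{equation}
then $w=0$ almost everywhere.
\end{lemma}

The volume bound always holds with $D=\max\{d,2\}$. In particular, the lemma applies in every domain when $k$ is constant.

\begin{proof}
Suppose $w\neq0$. Let $S(r)$, $M(r)$, and $K(r)$ be the integrals of $1$, $w^2$, and $w^2k(w)$ over $\Omega\cap\partial B_r$, and put
\[
A(r):=\int_0^rK,\qquad B(r):=\int_r^\infty\frac1M .
\]
Fix $r_*\ge1$ with $A(r_*)>0$. For $r_*\le r<r'$ and $\delta>0$, take the radial cutoff that equals $1$ on $B_r$, vanishes outside $B_{r'}$, and has slope proportional to $(M+\delta)^{-1}$ in between. Then \eqref{eq:caccioppoli} gives $A(r)\int_r^{r'}(M+\delta)^{-1}\le1$. Hence
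\[
AB\le1\quad\text{on }[r_*,\infty).
\]
It follows that $H:=\sqrt{A/B}$ is positive, nondecreasing, and locally absolutely continuous there, with $A\le H\le1/B$. Therefore
\begin{equation}\label{eq:riccati}
\frac{H'}H=\frac12\Big(\frac KA+\frac1{MB}\Big)\ge\frac12\Big(\frac KH+\frac HM\Big).
\end{equation}
By Cauchy--Schwarz, $r^2\le B(r)\int_r^{2r}M\le C_0(2r)^DB(r)$. So $H(r)\le Cr^{D-2}$.

For $s\in(0,1]$, monotonicity of $k$ gives $K\ge k(s)(M-s^2S)$. Where $M\ge2s^2S$, the right side of \eqref{eq:riccati} is at least $\sqrt{K/M}\ge\sqrt{k(s)/2}$. Elsewhere it is at least $H/(4s^2S)$. Thus
\begin{equation}\label{eq:min}
\frac{H'}H\ge\min\Big\{\sqrt{k(s)/2},\ \frac{H}{4s^2S}\Big\}\quad\text{almost everywhere on }[r_*,\infty).
\end{equation}

Let $s_j:=2^{-j}$ and $y_j:=s_j^2\sqrt{k(s_j)}$, so $y_{j+1}\le y_j/4$. Since $H(r)r^{1-D}\to0$, for large $j$ there is a first $r_j>r_*$ with $H(r_j)=y_jr_j^{D-1}$, and $H(r)>y_jr^{D-1}$ on $[r_*,r_j)$. Because $H$ is nondecreasing, $r_{j-1}\le\theta r_j$ with $\theta:=4^{-1/(D-1)}$.

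On $J_j:=[\theta r_j,r_j]$ we have $H\ge y_jr_j^{D-1}/4$. Also $\int_{J_j}S\le C_0r_j^D$, so $S\le Cr_j^{D-1}$ on at least half of $J_j$. On that half, \eqref{eq:min} with $s=s_j$ yields $H'/H\ge c\sqrt{k(s_j)}$. Now consider the positive nonincreasing function $Y:=H^{-1/(D-1)}$. On $J_j$,
\[
-Y'=\frac{Y}{D-1}\frac{H'}H\qquad\text{and}\qquad Y\ge Y(r_j)=y_j^{-1/(D-1)}r_j^{-1}.
\]
Integrating over $J_j\subset[r_{j-1},r_j]$, we obtain
\[
Y(r_{j-1})-Y(r_j)\ge c\sqrt{k(s_j)}\,y_j^{-\frac1{D-1}}=c\,k(s_j)^{\frac{D-2}{2D-2}}s_j^{-\frac2{D-1}}.
\]
The left side is summable in $j$. Up to a constant, the right side bounds the contribution of $[s_{j+1},s_j]$ to \eqref{eq:I}. So $I_D(k)<\infty$, a contradiction.
\end{proof}

\section{Uniqueness}\label{sec:unique}

In this section, $f$ is strong-KPP. We first check the expected a priori bound.

\begin{lemma}
Every positive bounded solution of \eqref{eq:main} satisfies $u\le1$.
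\end{lemma}

\begin{proof}
Let $w:=(u-1-\delta)_+\in\Vloc$ with $\delta>0$. Since $u$ is bounded, $f(u)\le-cw$ on $\{w>0\}$ for some $c>0$. So $\cE(w,\chi^2w)\le\cE(u,\chi^2w)\le-c\int\chi^2w^2$. By \eqref{eq:cutoff}, $c\int\chi^2w^2\le\int w^2|\nabla\chi|^2$. Lemma~\ref{lem:liouville}, applied to a multiple of $w$, gives $w=0$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $u$ and $v$ be positive bounded solutions for the reactions $\mu f$ and $\mu'f$, where $0<\mu'\le\mu$. Given $\kappa>1$, let $w:=(v-\kappa u)_+$. Then for all $\chi$,
\begin{align}
\int\chi^2w^2\,[\mu g(u)-\mu'g(v)]&\le\int w^2|\nabla\chi|^2,\label{eq:compare}\\
\cE(\chi w,\chi w)&\le\mu f'(0)\int\chi^2w^2+\int w^2|\nabla\chi|^2.\label{eq:sub}
\end{align}
\end{lemma}

\begin{proof}
Let $\Delta_g:=\mu g(u)-\mu'g(v)$, which is nonnegative on $\{w>0\}$. We have
\[
\cE(w,\chi^2w)=\cE(v-\kappa u,\chi^2w)=\int\chi^2w\,[\mu'g(v)v-\kappa\mu g(u)u]=\int\chi^2[\mu g(u)w^2-\Delta_g\,vw].
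\]
With \eqref{eq:cutoff}, this gives \eqref{eq:sub}. Lemma~\ref{lem:picone} with $h=u$ shows that $\cE(\chi w,\chi w)\ge\int\mu g(u)\chi^2w^2$. Hence $\int\chi^2\Delta_g\,vw\le\int w^2|\nabla\chi|^2$, and \eqref{eq:compare} follows because $v\ge w$.
\end{proof}

\subsection{The integral criterion}
For $\kappa>1$ and $s\in(0,1]$, define the positive nondecreasing function
\[
k_\kappa(s):=\min_{t\in[s,1]}\,[G(t)-G(t/\kappa)].
\]

\begin{theorem}\label{thm:general}
Let $D\ge2$ and suppose $|\Omega\cap B_r|\le C_0r^D$ for $r\ge1$.
\begin{enumerate}
\item[(i)] If $I_D(G)=\infty$ and $\lambda(\Omega)\ge f'(0)$, then \eqref{eq:main} has no positive bounded solution.
\item[(ii)] If $I_D(k_\kappa)=\infty$ for all $\kappa>1$, then \eqref{eq:main} has at most one positive bounded solution.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $u$ were such a solution, \eqref{eq:cutoff} would give
\[
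f'(0)\int\chi^2u^2\le\cE(\chi u,\chi u)=\int\chi^2u^2g(u)+\int u^2|\nabla\chi|^2 .
\]
This is \eqref{eq:caccioppoli} with $w=u$ and $k=G$, so $u=0$.

(ii) Let $u,v$ be two such solutions and $w:=(v-\kappa u)_+$. On $\{w>0\}$ we have $u<v/\kappa$, so
\begin{equation}\label{eq:gap}
g(u)-g(v)\ge k_\kappa(v)\ge k_\kappa(w).
\end{equation}
By \eqref{eq:compare} and Lemma~\ref{lem:liouville}, $w=0$. Letting $\kappa\searrow1$ gives $v\le u$, and the roles of $u$ and $v$ can be exchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}\textup{(i)}]
Apply Theorem~\ref{thm:general} with $D=d$. If $d=2$, all the integrals diverge. Under \eqref{eq:R}, continuity and strict monotonicity give $c_\kappa>0$ such that $G(t)-G(t/\kappa)\ge c_\kappa G(t)$ on $(0,1]$. Then $k_\kappa\ge c_\kappa G$, so $I_d(k_\kappa)=\infty$.
\end{proof}

Taking $D=2$ shows that both conjectures also hold for all reactions when $d=1$.

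\subsection{Generic uniqueness}
A difference in growth rates supplies absorption that does not degenerate at $0$. This removes the role of the dimension.

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $w:=(v-\kappa u)_+$ with $\kappa>1$. On $\{w>0\}$ we have $u<v/\kappa\le1/\kappa$, so
\[
\mu g(u)-\mu'g(v)\ge(\mu-\mu')g(u)\ge(\mu-\mu')g(1/\kappa)>0 .
\]
By \eqref{eq:compare} and Lemma~\ref{lem:liouville} with constant $k$, $w=0$. Since $\kappa>1$ is arbitrary, $v\le u$.

For each $\mu\in\Exc(\Omega)$, choose positive bounded solutions $u_\mu,v_\mu$, a point $x_\mu\in\Omega\cap\mathbb Q^d$, and a number $y_\mu\in\mathbb Q$ such that $u_\mu(x_\mu)<y_\mu<v_\mu(x_\mu)$. If $\mu'<\mu$, then $v_{\mu'}\le u_\mu$, so $(x_{\mu'},y_{\mu'})\ne(x_\mu,y_\mu)$. Thus $\Exc(\Omega)$ injects into $\mathbb Q^{d+1}$.
\end{proof}

\begin{remark}
Let $\Omega$ be uniformly smooth. By \cite{BG}, a positive bounded solution exists whenever $\mu f'(0)>\lambda(\Omega)$. In this range, let $U_\mu$ be the unique one for $\mu\notin\Exc(\Omega)$. By Theorem~\ref{thm:generic} and elliptic estimates, the one-sided limits $U_{\mu-}$ and $U_{\mu+}$ exist and are the minimal and maximal positive bounded solutions at $\mu$. So uniqueness fails exactly where this monotone branch jumps.
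\end{remark}

\section{Perforated domains}\label{sec:perforated}

Throughout this section, $d\ge3$ and $0<m\le\Lambda$ are fixed. Given $\ell>0$, let $Z:=\ell\mathbb Z^d$, with cells $Q_z:=z+[-\ell/2,\ell/2]^d$ and marked points $p_z:=z+(\ell/2,0,\dots,0)$. Let $r_+:=\ell/4$ and $0<r_-<r_+$. For radii $r\in[r_-,r_+]^Z$, define
\[
\Omega_r:=\R^d\setminus\bigcup_{z\in Z}\bar B(z,r_z),\qquad\Omega^\circ:=\R^d\setminus\bigcup_{z\in Z}B(z,\ell/3).
\]
Each $\Omega=\Omega_r$ is a uniformly smooth domain containing the \emph{core} $\Omega^\circ$.

We choose $\ell$ so small that $\Lambda\ell^2<2d$ and, for all $\phi\in V$,
\begin{align}
(\Lambda+1)\int_{Q_z\cap\Omega}\phi^2&\le\int_{Q_z\cap\Omega}|\nabla\phi|^2+\beta\int_{\partial B(z,r_z)}\phi^2&&\text{if }r_z=r_+,\label{eq:narrow}\\
(\Lambda+1)\int_{Q_z\cap\Omega}\phi^2&\le\int_{Q_z\cap\Omega}|\nabla\phi|^2+C\int_{Q_z\cap\Omega^\circ}\phi^2&&\text{for any }r_z.\label{eq:core}
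\end{align}
The first follows from the scaled Poincar\'e inequality $\int\phi^2\le C_d(\ell^2\int|\nabla\phi|^2+\ell\int_{\partial B}\phi^2)$ on a cell. This is where we need $\varrho<1$. For the second, integration along rays from $z$ out to the shell $\ell/3<|x-z|<\ell/2$ bounds $\int_{Q_z\cap\Omega}\phi^2$ by $C_d(\ell^2\int_{Q_z\cap\Omega}|\nabla\phi|^2+\int_{Q_z\cap\Omega^\circ}\phi^2)$.

Since points have zero capacity, there is $\phi_0\in\mathcal C_c^\infty(\R^d\setminus Z)$ with
\begin{equation}\label{eq:ample}
\int|\nabla\phi_0|^2<m\int\phi_0^2 .
\end{equation}
We choose $r_-$ so small that the support of $\phi_0$ avoids every $\bar B(z,r_-)$. Thus large holes absorb faster than rate $\Lambda$, while small holes absorb more slowly than rate $m$.

\subsection{Local estimates}
The constants in the next lemma depend only on $d,\varrho,m,\Lambda$.

\begin{lemma}\label{lem:local}
There are $C_1\ge1$ and $R\ge\sqrt d\,\ell+\sup\{|x|:\phi_0(x)\neq0\}$ with the following properties. Let $h\ge0$ be a classical solution of $-\Delta h=qh$ in $\Omega=\Omega_r$ with $\cN h=0$ and $0\le q\le\Lambda$.
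\begin{enumerate}
\item[(i)] We have $h\le C_1h(p_z)$ on $Q_z\cap\Omega$ and $h\ge h(p_z)/C_1$ on $Q_z\cap\Omega^\circ$.
\item[(ii)] If $r_{z'}=r_+$ whenever $|z'-z|\le R$, then $h(p_{z'})\ge2h(p_z)$ for some such $z'$.
\item[(iii)] Let $\eta:=R^{-1}\log2$. If $h\le1$ and $r_z=r_+$ for all $z$ outside a set $P$, then $h\le Ce^{-\eta\dist(x,P)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both bounds hold on $Q_z\cap\Omega^\circ$ by the interior Harnack inequality. On the annulus $r_z\le|x-z|\le\ell/3$, let $\psi:=\ell^2-|x-z|^2$. Then $-\Delta\psi>\Lambda\psi$, and $\cN\psi>0$ on the inner sphere. So a positive maximum of $h/\psi$ can occur only on the outer sphere, which lies in the core.

(ii) Let $R':=R-\sqrt d\,\ell$ and $\chi:=(e^{-|x-z|/2}-e^{-R'/2})_+$. Sum \eqref{eq:narrow} over the cells and use \eqref{eq:cutoff} to get $\int\chi^2h^2\le\int h^2|\nabla\chi|^2$. On $B(z,R')$ we have $|\nabla\chi|^2\le\frac12(\chi^2+e^{-R'})$. Hence, by (i) and for $R$ large,
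\[
c\,h(p_z)^2\le\int\chi^2h^2\le e^{-R'}\int_{B(z,R')\cap\Omega}h^2\le CR^de^{-R'}\max_{|z'-z|\le R}h(p_{z'})^2 .
\]
The constants $c,C$ do not depend on $R$, so the claim holds once $R$ is large.

(iii) If $\dist(z,P)>nR$, we can apply (ii) $n$ times in succession. So $h(p_z)\le2^{-n}$, and (i) concludes.
\end{proof}

\subsection{Prescribing the size of solutions}
We now choose the holes so that several equations at once have solutions of given sizes.

\begin{proposition}\label{prop:realize}
There is $C_*=C_*(d,\varrho,m,\Lambda)\ge1$ such that the following holds. For $i$ in a finite or countable set, suppose that
\begin{itemize}
\item $g_i\colon[0,1]\to[0,\Lambda]$ is nonincreasing, $g_i(1/2)\ge m$, $g_i(1)=0$, and $sg_i(s)$ is Lipschitz;
\item the sets $P_i\subset\R^d$ are pairwise disjoint;
\item $a_i\colon\R^d\to(0,\infty)$ has $\eta$-Lipschitz logarithm, and $a_i\ge1$ on $P_j$ for all $j\ne i$.
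\end{itemize}
Then there are radii $r$, with $r_z=r_+$ for $z\notin\bigcup_iP_i$, and solutions $0\le h_i\le1$ of
\[
-\Delta h_i=g_i(h_i)h_i\ \text{ in }\Omega_r,\qquad\cN h_i=0\ \text{ on }\partial\Omega_r
\]
such that $h_i\le C_*a_i$ in $\Omega_r$, and
\[
h_i(x)\ge a_i(x)/C_*\quad\text{if }x\in\Omega^\circ,\ B(x,C_*)\subset P_i,\text{ and }a_i(x)\le1/C_*.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a fixed point.} For large $N\in\mathbb N$, let $Z_N:=\{z:Q_z\subset B_N\}$. Given $r\in[r_-,r_+]^{Z_N}$, consider the smooth bounded domain $B_N\setminus\bigcup_{z\in Z_N}\bar B(z,r_z)$. On it, we solve
\[
-\Delta h=F(h):=g_i(h)h+\frac{1-h}N,\qquad\cN h=0 .
\]
The constants $0$ and $1$ are a sub- and a supersolution, so there is a maximal solution $\bar h$ with values in $[0,1]$. Any solution $h$ with values in $[0,1]$ is positive, and Green's identity gives $\int[F(\bar h)h-F(h)\bar h]=0$. Since $F(s)/s$ is strictly decreasing, $h=\bar h$. Call this solution $h_i^{N,r}$. By uniqueness and Schauder estimates, its values at the marked points depend continuously on $r$.

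Let $\Theta\colon[0,\infty)\to[r_-,r_+]$ be continuous, with $\Theta=r_-$ on $[0,1]$ and $\Theta=r_+$ on $[2,\infty)$. Brouwer's theorem provides $r^N\in[r_-,r_+]^{Z_N}$ such that $h_i^N:=h_i^{N,r^N}$ satisfies
\begin{equation}\label{eq:feedback}
r^N_z=\Theta\big(h_i^N(p_z)/a_i(z)\big)\ \text{ if }z\in P_i,\qquad r_z^N=r_+\ \text{ if }z\notin\textstyle\bigcup_iP_i .
\end{equation}
Along a diagonal subsequence, $r^N_z\to r_z$ for each $z$, and each $h_i^N$ converges locally to a solution $h_i$ of the stated problem on $\Omega_r$. The relations \eqref{eq:feedback} pass to the limit.

Fix $i$ and write $h,a$ for $h_i,a_i$. Adjacent cells share points of the core. So by Lemma~\ref{lem:local}(i) and the definition of $\eta$, there is $C_2=C_2(d,\varrho,m,\Lambda)$ such that
\begin{equation}\label{eq:neighbors}
h(p_{z'})\le C_2h(p_z)\quad\text{and}\quad a(z')\le2a(z)\qquad\text{whenever }|z-z'|\le R .
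\end{equation}

\emph{Step 2: the upper bound.} Suppose $h(p_z)>4C_2a(z)$. For $|z'-z|\le R$, \eqref{eq:neighbors} gives $h(p_{z'})>2a(z')$. Since $h\le1$, we have $a(z')<1$, so $z'\notin P_j$ for $j\ne i$. Then \eqref{eq:feedback} forces $r_{z'}=r_+$. By Lemma~\ref{lem:local}(ii), one such $z'$ satisfies
\[
h(p_{z'})\ge2h(p_z)>4C_2a(z').
\]
We may thus repeat the argument indefinitely, doubling $h$ each time. This contradicts $h\le1$. So $h(p_z)\le4C_2a(z)$ for all $z$, and $h\le8C_1C_2a$ in $\Omega_r$.

\emph{Step 3: the lower bound.} Suppose $\bar B(z,R)\subset P_i$ and $a(z)<(32C_1C_2)^{-1}$, but $h(p_z)<a(z)/(4C_2)$. By \eqref{eq:neighbors}, $h(p_{z'})<a(z')/2$ whenever $|z'-z|\le R$. So for large $N$, all these holes have radius $r_{z'}^N=r_{z'}=r_-$, and they avoid the support of $\phi:=\phi_0(\,\cdot-z)$. By Step~2, $h<1/2$ on this support, so the same is true of $h_i^N$ for large $N$. Then $h_i^N>0$ and $-\Delta h_i^N\ge mh_i^N$ there. Multiplying by $\phi^2/h_i^N$ and integrating by parts gives $\int|\nabla\phi|^2\ge m\int\phi^2$, contrary to \eqref{eq:ample}.

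Hence $h(p_z)\ge a(z)/(4C_2)$ for such $z$. Lemma~\ref{lem:local}(i) now gives the lower bound, provided $C_*$ is large.
\end{proof}

\subsection{From one solution to a continuum}
We call $b\colon[0,\infty)\to(0,\infty)$ \emph{transient} if $\log b$ is Lipschitz and
\[
\mathcal R(T):=\int_T^\infty\frac{dt}{b(t)^2t^{d-1}}<\infty\quad\text{for }T>0 .
\]
A \emph{cone} is a set $\Gamma=\{t\omega:t\ge t_0,\ \omega\in U\}$, with $t_0>0$ and $U\subset\mathbb S^{d-1}$ nonempty and open.

\begin{lemma}\label{lem:many}
Let $f$ be strong-KPP, $b$ transient, and $\Gamma$ a cone. Let $0<h\le1$ solve $-\Delta h=qh$ in $\Omega=\Omega_r$ with $\cN h=0$. Suppose $h\ge cb(|x|)$ on $Q_z\cap\Omega^\circ$ for each cell meeting $\Gamma$, where $c>0$. Assume one of the following:
\begin{enumerate}
\item[(a)] $q=f'(0)$ and $\int h^2G(h)<\infty$;
\item[(b)] $q=g(h)$, and there is a Lipschitz $\zeta\colon\R^d\to[0,1]$ with $\zeta=1$ on $\Gamma$ and
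\[
\int h^2|\nabla\zeta|^2+\int\zeta h^2\,[G(h)-G(h/2)]<\infty .
\]
\end{enumerate}
Then \eqref{eq:main} has a continuum of positive bounded solutions on $\Omega$.
\end{lemma}

\begin{proof}
Let $\Gamma_T:=\Gamma\cap\Omega^\circ\cap\{T\le|x|\le2T\}$, so $|\Gamma_T|\ge cT^d$ for large $T$. We claim that for such $T$,
\begin{equation}\label{eq:hardy}
\frac1{|\Gamma_T|}\int_{\Gamma_T}(\phi/h)^2\le C\mathcal R(T)\int h^2|\nabla(\phi/h)|^2\quad\text{for all }\phi\in V.
\end{equation}
Extend $\phi/h$ from $\Omega^\circ$ to a function $\psi\in H^1(\R^d)$ with bounded support and
$\int_{Q_z}|\nabla\psi|^2\le C\int_{Q_z\cap\Omega^\circ}|\nabla(\phi/h)|^2$ on each cell. To do so, subtract the mean on $Q_z\cap\Omega^\circ$, apply a fixed extension operator, and add the mean back. Since $\log b$ is Lipschitz, $\int_\Gamma b(|x|)^2|\nabla\psi|^2\le C\int h^2|\nabla(\phi/h)|^2$. For $t\ge T$, Cauchy--Schwarz along a ray gives
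\[
\psi(t\omega)^2\le\mathcal R(T)\int_T^\infty b(s)^2|\nabla\psi(s\omega)|^2s^{d-1}\,ds .
\]
Integrating over $t\omega\in\Gamma_T$ yields \eqref{eq:hardy}.

In case (a), set $\zeta\equiv1$. Fix $\theta\in[1/2,1]$ and let $\tau:=1-(1-\theta)\zeta$. The function $h$ is a supersolution of \eqref{eq:main}. As a subsolution, take $0$ in case (a) and $h/2$ in case (b). Let $K_N:=(N+\frac12)[-\ell,\ell]^d$, whose boundary avoids the holes. Monotone iteration gives a weak solution $u_N$ of $-\Delta u_N=f(u_N)$ in $\Omega\cap K_N$ that lies between these barriers, with $\cN u_N=0$ on the holes and $u_N=\tau h$ on $\partial K_N$.

Extend $\phi:=u_N-\tau h$ by zero, so that $\phi\in V$, and let $X:=\int h^2|\nabla(\phi/h)|^2$. Testing the equation for $h$ with $\tau\phi$, we find
\[
\cE(\tau h,\phi)-\int q\tau h\phi=\cE(\tau h,\phi)-\cE(h,\tau\phi)=\int h^2\nabla\tau\cdot\nabla(\phi/h).
\]
By Lemma~\ref{lem:picone} and the equation for $u_N$, $X$ is finite and
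\[
X\le\cE(\phi,\phi)-\int q\phi^2\le\int_{\Omega\cap K_N}[g(u_N)-q]\,u_N\phi+\Big(X\int h^2|\nabla\zeta|^2\Big)^{1/2}.
\]
In case (a), the first integrand on the right is $-G(u_N)u_N\phi\le h^2G(h)$. In case (b), we have $0\le g(u_N)-q\le G(h)-G(h/2)$ and $u_N\phi\le\zeta h^2$. In both cases, $X$ is bounded uniformly in $N$.

A subsequence of $u_N$ converges locally to a solution $0\le u_\theta\le h$ of \eqref{eq:main}. Since $\tau=\theta$ on $\Gamma$, \eqref{eq:hardy} implies
\[
\frac1{|\Gamma_T|}\int_{\Gamma_T}\Big(\frac{u_\theta}h-\theta\Big)^2\le C\mathcal R(T)\to0\quad\text{as }T\to\infty .
\]
So the solutions $u_\theta$ are distinct and nonzero. They are positive by the strong maximum principle.
\end{proof}

\section{Nonuniqueness}\label{sec:nonunique}

In this section, $f$ is strong-KPP and $I_d(G)<\infty$, so $d\ge3$.

\subsection{The optimal profile}
Lemma~\ref{lem:many} asks for a solution that is large enough to be transient, yet small enough to have finite total absorption. We choose the profile for which the two integrands coincide.

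\begin{lemma}\label{lem:profile}
For each $\eta>0$, there is a transient nonincreasing $b\colon[0,\infty)\to(0,1/2]$ tending to $0$ such that
\[
|(\log b)'(t)|\le\min\Big\{\eta,\frac{d-1}{2t}\Big\}\qquad\text{and}\qquad\int_0^\infty b^2G(b)\,t^{d-1}\,dt<\infty .
\]
\end{lemma}

\begin{proof}
For large $t$, define $b(t)$ by
\[
b^2\sqrt{G(b)}\;t^{d-1}=1 .
\]
Then $b$ decreases to $0$, while $t^{(d-1)/2}b=G(b)^{-1/4}$ increases. Hence $|(\log b)'|\le(d-1)/(2t)$. Moreover,
\[
b^{-2}t^{1-d}=\sqrt{G(b)}=b^2G(b)\,t^{d-1}.
\]
Let $b(t_j)=s_j:=2^{-j}$ for large $j$. Then
\[
\int_{t_j}^{t_{j+1}}b^{-2}t^{1-d}\,dt\le Cs_j^{-2}t_j^{2-d}=C\,G(s_j)^{\frac{d-2}{2d-2}}s_j^{-\frac2{d-1}}.
\]
Up to a constant, this is at most the contribution of $[s_j,s_{j-1}]$ to $I_d(G)$, so it is summable. Finally, we extend $b$ by the constant $b(T)$ on $[0,T]$ for a sufficiently large $T$.
\end{proof}

\subsection{A critical domain}
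\begin{proof}[Proof of Theorem~\ref{thm:criterion}\textup{(ii)}]
Take $m=\Lambda=f'(0)$, with the corresponding $\eta$ and $C_*$, and let $b$ be as in Lemma~\ref{lem:profile}. We apply Proposition~\ref{prop:realize} with a single index and
\[
g_1(s):=f'(0)\min\{1,2-2s\},\qquad P_1:=\R^d,\qquad a_1(x):=b(|x|)/C_* .
\]
This gives $\Omega=\Omega_r$ and $h>0$ with $h\le b(|x|)$ in $\Omega$ and $h\ge b(|x|)/C_*^2$ on $\Omega^\circ$. Since $h\le1/2$, it solves the linear equation $-\Delta h=f'(0)h$.

By Lemma~\ref{lem:picone}, $\lambda(\Omega)\ge f'(0)$. Also, \eqref{eq:cutoff} gives $[\lambda(\Omega)-f'(0)]\int\chi^2h^2\le\int h^2|\nabla\chi|^2$. Lemma~\ref{lem:liouville} with constant $k$ then rules out strict inequality, so $\lambda(\Omega)=f'(0)$. Finally, $\int h^2G(h)<\infty$ by Lemma~\ref{lem:profile}, and Lemma~\ref{lem:many}(a) applies.
\end{proof}

\subsection{Prescribing the exceptional set}
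We devote one cone to each element of $E$, and separate the cones by absorbing regions.

\begin{proof}[Proof of Theorem~\ref{thm:prescribed}]
\emph{Step 1: the domain.} List $E$ as $\mu_1,\mu_2,\dots$ without repetition. Take $\Lambda:=\mu_+f'(0)$ and $m:=\mu_-g(1/2)$, and let $b$ be as in Lemma~\ref{lem:profile}. Choose unit vectors $e_i$ and $\alpha_i\in(0,1/8)$ so that the sets
\[
W_i^k:=\big\{x\ne0:\big|x/|x|-e_i\big|<k\alpha_i\big\}
\]
are pairwise disjoint for $k=4$. Given $T_i\ge i$, put
\[
P_i:=W_i^1\cap\{|x|\ge T_i\},\qquad O_i:=W_i^2\cap\{|x|>T_i/2\},\qquad\zeta_i:=(1-\dist(\,\cdot\,,O_i))_+ .
\]
For $x\notin O_i$, we have $\dist(x,P_i)\ge\frac12\alpha_i\max\{|x|,T_i\}$. We can therefore choose $T_i$ so large that $\zeta_i$ vanishes outside $W_i^3\cap\{|x|>T_i/4\}$ and
\[
\int_{\R^d\setminus O_i}e^{-2\eta\dist(x,P_i)}\,dx\le2^{-i}.
\]
Apply Proposition~\ref{prop:realize} with $g_i:=\mu_ig$ and
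\[
a_i(x):=\frac{b(|x|)}{2C_*}+e^{-\eta\dist(x,\,\R^d\setminus W_i^4)} .
\]
We obtain $\Omega=\Omega_r$ and solutions $h_i$ for the reactions $\mu_if$. In $W_i^3$, the second term of $a_i$ decays exponentially, whereas $b$ decays at most polynomially. So for large $|x|$,
\begin{equation}\label{eq:cone}
h_i\le b(|x|)\ \text{ in }W_i^3\cap\Omega,\qquad h_i(x)\ge cb(|x|)\ \text{ if }x\in\Omega^\circ\text{ and }B(x,C_*)\subset P_i .
\end{equation}
In particular $h_i>0$. Let $O:=\bigcup_iO_i$. By Lemma~\ref{lem:local}(iii) and the choice of $T_i$,
\begin{equation}\label{eq:L2}
\text{every positive bounded solution for a reaction $\mu f$ with $\mu\le\mu_+$ lies in }L^2(\Omega\setminus O).
\end{equation}
Note that $|\nabla\zeta_i|\le1$, and $\nabla\zeta_i=0$ on $O$.

\emph{Step 2: multiplicity on $E$.} By \eqref{eq:L2}, $\int h_i^2|\nabla\zeta_i|^2<\infty$. By \eqref{eq:cone} and Lemma~\ref{lem:profile}, $\int\zeta_ih_i^2G(h_i)<\infty$. So Lemma~\ref{lem:many}(b) applies to $\mu_if$, with $\Gamma=W_i^{1/2}\cap\{|x|\ge t_0\}$ and $t_0$ large. Thus $\mu_i\in\Exc(\Omega)$.

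\emph{Step 3: a spectral gap in each cone.} Let $\mu\in(0,\mu_+]\setminus E$, and let $u,v$ be positive bounded solutions for $\mu f$. Fix $\kappa>1$ and set $w:=(v-\kappa u)_+$. By \eqref{eq:compare} and \eqref{eq:gap},
\begin{equation}\label{eq:kill}
\mu\int\chi^2w^2k_\kappa(v)\le\int w^2|\nabla\chi|^2\quad\text{for all }\chi .
\end{equation}
We claim that for each $i$ there are $c,T>0$ such that
\begin{equation}\label{eq:specgap}
c\int\chi^2w^2\le\int w^2|\nabla\chi|^2\quad\text{if $\chi$ vanishes outside }W_i^3\setminus B_T .
\end{equation}

Suppose first that $\mu<\mu_i$. Since $h_i\to0$ at infinity in $W_i^3$, we have $\mu_ig(h_i)\ge\mu f'(0)+c$ in $W_i^3\setminus B_T$ for suitable $c$ and $T$. Then \eqref{eq:specgap} follows from Lemma~\ref{lem:picone} for $h_i$ and \eqref{eq:sub}.

Suppose instead that $\mu>\mu_i$. Take $L$ large, and then $z\in Z\cap P_i$ with $|z|$ large depending on $L$. Let $\phi:=(L-|x-z|)_+h_i$. The set $B(z,L/2)\cap P_i$ contains a ball of radius $L/5$, and $b(|x|)/b(|z|)\in[1/2,2]$ on $B(z,L)$. So \eqref{eq:cone} gives
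\[
\int_{B(z,L)\cap\Omega}h_i^2\le CL^db(|z|)^2\qquad\text{and}\qquad\int\phi^2\ge cL^{d+2}b(|z|)^2,
\]
with constants independent of $L$ and $z$. By Lemma~\ref{lem:picone} for $v$ and \eqref{eq:cutoff},
\[
\int\mu g(v)\phi^2\le\cE(\phi,\phi)\le\big(\mu_if'(0)+CL^{-2}\big)\int\phi^2 .
\]
Fix $L$ so that $\mu_if'(0)+CL^{-2}<\mu f'(0)$. Then the supremum of $v$ on $B(z,L)\cap\Omega$ is bounded below uniformly in $z$. By Lemma~\ref{lem:local}(i), $v\ge c$ on $Q_z\cap\Omega^\circ$ for all distant $z\in Z\cap P_i$.

For large $T$, every cell meeting $W_i^3\setminus B_T$ is either of this kind or has $r_z=r_+$. Use \eqref{eq:core} on the former cells and \eqref{eq:narrow} on the latter. This gives
\[
(\Lambda+1)\int\chi^2w^2\le\cE(\chi w,\chi w)+C\int\chi^2w^2k_\kappa(v).
\]
Now \eqref{eq:sub} and \eqref{eq:kill} yield \eqref{eq:specgap}.

\emph{Step 4: uniqueness off $E$.} Fix $i$ and let $\zeta:=\zeta_i\min\{1,(|x|-T)_+\}$. By \eqref{eq:L2}, $\int w^2|\nabla\zeta|^2<\infty$. Since $w$ is bounded, \eqref{eq:specgap} extends by truncation to $\chi=\zeta e^{-\delta|x|}$. Thus
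\[
(c-2\delta^2)\int\zeta^2e^{-2\delta|x|}w^2\le2\int w^2|\nabla\zeta|^2 .
\]
Letting $\delta\to0$, we see that $w\in L^2(\Omega\cap O_i)$.

Now let $\chi_n:=1-\sum_{i>n}\zeta_i$. By the above and \eqref{eq:L2}, $\chi_nw\in L^2(\Omega)$. Apply \eqref{eq:kill} to $\chi_n(1-|x|/N)_+$ and let $N\to\infty$:
\[
\mu\int\chi_n^2w^2k_\kappa(v)\le2\int w^2|\nabla\chi_n|^2\le2\int_{\Omega\setminus(O\cup B_{n/4})}w^2 .
\]
The right side tends to $0$ as $n\to\infty$, while $\chi_n\to1$. Hence $w=0$. Letting $\kappa\searrow1$ and exchanging $u$ and $v$, we conclude that $u=v$.
\end{proof}

\section{An irregular example}\label{sec:irregular}

Critical nonexistence depends on the size of $G$, while uniqueness depends on its increments. To separate the two, we take $G$ close to a staircase and use a solution that passes quickly through each step.

\begin{proof}[Proof of Proposition~\ref{prop:irregular}]
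Let $p:=4/(d-2)$ and $\sigma_n:=2^{-n^2}$. Let $\xi$ be smooth and nondecreasing, with $\xi=0$ on $[0,1]$ and $\xi=1$ on $[2,\infty)$. Define
\[
G(s):=s^{11}+\sum_{n\ge1}\sigma_n^p\,\xi(s/\sigma_n),\qquad f(s):=s\,[G(1)-G(s)].
\]
The $n$th term contributes $O(\sigma_n^{p-\gamma})$ to the $\mathcal C^\gamma$ norm of $f'$. So $f$ is locally $\mathcal C^{1,\gamma}$ for $\gamma<\min\{p,1\}$, and it is strong-KPP with absorption $G$. Since $G\ge\sigma_n^p$ on $[2\sigma_n,4\sigma_n]$, each such interval with $n\ge2$ contributes a fixed positive amount to $I_d(G)$. Thus $I_d(G)=\infty$.

Take $\Lambda:=f'(0)$ and $m:=g(1/2)$, with the corresponding $\eta$ and $C_*$. Let $t_n:=(n/\sigma_n)^{p/2}$ and $L_n:=\eta^{-1}\log(\sigma_{n-1}/\sigma_n)=O(n)$, so that
\[
\sigma_n^2t_n^{d-2}=n^2,\qquad\sigma_n^{p+2}t_n^d=n^{p+2}.
\]
Fix $n_0\ge4$ such that $t_n-L_n\ge t_n/2\ge t_{n-1}$ for $n>n_0$. Define $b:=\sigma_{n_0}$ on $[0,t_{n_0}]$ and
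\[
b(t):=\min\{\sigma_{n-1},\ \sigma_ne^{\eta(t_n-t)}\}\quad\text{on }[t_{n-1},t_n]\text{ for }n>n_0 .
\]
Then $\log b$ is $\eta$-Lipschitz. Also, $b$ is transient, because
\[
\int_{t_{n-1}}^{t_n}b^{-2}t^{1-d}\,dt\le C\sigma_{n-1}^{-2}t_{n-1}^{2-d}+C\sigma_n^{-2}t_n^{2-d}\le Cn^{-2}.
\]
Apply Proposition~\ref{prop:realize} with $g_1=g$, $P_1=\R^d$, and $a_1=b(|x|)/C_*$. We obtain a solution $h$ of \eqref{eq:main} on some $\Omega=\Omega_r$, with $h\le b(|x|)$ in $\Omega$ and $h\ge b(|x|)/C_*^2$ on $\Omega^\circ$. By Lemma~\ref{lem:many}(b) with $\zeta\equiv1$, it suffices to show that the right side of
\[
\int h^2[G(h)-G(h/2)]\le\int h^{13}+16\sum_n\sigma_n^{p+2}|A_n|,\qquad A_n:=\{\sigma_n<h<4\sigma_n\},
\]
is finite.

For $n>n_0$, we have $t_n^d\le(n/\sigma_n)^6\le n^6\sigma_{n-1}^{-12}$. So the shell $t_{n-1}<|x|<t_n$ contributes at most $Cn^6\sigma_{n-1}$ to $\int h^{13}$, which is summable.

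Next, $A_n$ is empty for $n\le n_0$, and otherwise lies in $B_{t_n}$. Consider a cell $Q_z\subset B_{t_n-L_n}$. Then $h\ge c\sigma_{n-1}$ on $Q_z\cap\Omega^\circ$. Since $h$ is nonnegative and superharmonic, we can compare it with a radial harmonic function on the annulus $r_z<|x-z|<\ell/3$. This gives $h\ge c\sigma_{n-1}\dist(x,\partial\Omega)$ on $Q_z\cap\Omega$, so $|A_n\cap Q_z|\le C\sigma_n/\sigma_{n-1}\le C4^{-n}$. The remaining cells that meet $B_{t_n}$ have total volume $O(nt_n^{d-1})$. Therefore
\[
\sigma_n^{p+2}|A_n|\le Cn^{p+2}\big(4^{-n}+n/t_n\big),
\]
which is also summable.
\end{proof}

\end{document}
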